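\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\galp}{\Gal(\Qpbar/\Qp)}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\nwach}{\mathrm{N}}
\newcommand{\dcris}{\mathrm{D}_{\operatorname{cris}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}


\title[Local constancy via almost invariant tensors]
{Local constancy of crystalline reductions via almost invariant tensors}
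\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger proved that the semisimplified reduction modulo $p$ of the $2$-dimensional crystalline representation $V_{k,a_p}$ does not change when $a_p$ moves in an explicit disc. We give a simpler proof, which is valid on a larger disc. Instead of deforming a Wach module, we write down a tensor that is almost fixed by Frobenius and show that it yields a nonzero map between the two reductions.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Fix an odd prime $p$ and a finite extension $E$ of $\Qp$. We write $\OO_E$ for its integers, $\MM_E = \pi_E \OO_E$ for the maximal ideal, and $\vp$ for the valuation with $\vp(p)=1$. Given $k \geq 2$ and $a_p \in \MM_E$, consider the filtered $\phi$-module $D_{k,a_p}$ with basis $e_1,e_2$ over $E$, whose filtration jumps in degrees $0$ and $k-1$ and for which
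\[ \phi(e_1) = p^{k-1} e_2, \qquad \phi(e_2) = -e_1 + a_p e_2, \qquad \Fil^{k-1} D_{k,a_p} = E e_1. \]
It is admissible, and hence (th\'eor\`eme A of \cite{CF}) of the form $\dcris(V_{k,a_p}^*)$ for a crystalline representation $V_{k,a_p}$ of $\galp$. The determinant of $V_{k,a_p}$ is $\chi^{k-1}$, where $\chi$ is the cyclotomic character. Reducing any stable lattice modulo $\pi_E$ and semisimplifying gives a well-defined representation $\overline{V}_{k,a_p}$.

This reduction is known when $\vp(a_p)$ is large compared to $k$ (see \cite{BLZ} and \cite{BL}), and in many cases of small slope (see for instance \cite{BG} and \cite{BGV}). For arbitrary $a_p$, there is Berger's local constancy theorem. Put $\alpha(j) = \sum_{n \geq 1} \lfloor j/(p^{n-1}(p-1)) \rfloor$. Theorem A of \cite{Ber12} states that $\overline{V}_{k,a'_p} = \overline{V}_{k,a_p}$ as soon as $\vp(a_p-a'_p) > 2 \vp(a_p) + \alpha(k-1)$. The purpose of this note is to give a simpler proof of that theorem, in the following stronger form.

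\begin{enonce*}{Theorem A}
Let $k \geq 2$ and $a_p, a'_p \in \MM_E$. We have $\overline{V}_{k,a'_p} = \overline{V}_{k,a_p}$ whenever
\[ \vp(a_p-a'_p) > \min\left( \vp(a_p), \frac{k-1}{p-1} \right) + \alpha(k-1). \]
\end{enonce*}

Berger's proof, which follows \S 10.3 of \cite{BB}, builds a Wach module for $a'_p$ out of one for $a_p$. It diagonalizes Frobenius modulo $X$ in order to perturb its trace, lifts the perturbation, solves for a new action of $\Gamma$, and then identifies the representation attached to the new module. Since the two eigenvalues can come together, the range $\vp(a_p) \geq (k-1)/2$ is referred to the main theorem of \cite{BLZ}. Torti \cite{Tor} uses the same method to get congruences of lattices modulo powers of $\pi_E$, and Rozensztajn's algorithm gives radii in individual cases (\S 9.1 of \cite{Roz}). We only deal with $\overline{V}_{k,a_p}$ as a function of $a_p$, and do not revisit the variation in $k$ or the algorithm of \cite{Ber12}.

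Our proof constructs a morphism rather than a module. The two reductions have dimension $2$ and the same determinant, so any nonzero map between them is enough, and finding one is a linear problem. We prove an approximate version of the formula $V^{\galp} = (\Fil^0 \dcris(V))^{\phi=1}$, in which a vector that is almost fixed by $\phi$ gives an invariant modulo $\pi_E$ (proposition \ref{almost}). The Cayley-Hamilton theorem then supplies such a vector in a twist of $D_{k,a_p} \otimes D_{k,a'_p}$. There is thus no action of $\Gamma$ to construct, and no representation whose crystallinity and weights have to be checked. The eigenvalues of Frobenius do not appear, and all slopes are treated together, without the theorem of \cite{BLZ}. We rely only on Fontaine's equivalence and on the existence of Wach modules, both recalled in \S\ref{wach}.

Several ingredients come from the earlier proof. The denominators $p^{\alpha(j)}$ of lemma \ref{average} are those of proposition 2.3 of \cite{Ber12}, and go back to \cite{Ber04}. The fact that $\phi$ contracts multiples of $X^k$ underlies the successive approximations of \cite{BLZ} and \cite{Ber12}. Changing a trace by a unipotent matrix is the idea of corollary 2.2 of \cite{Ber12}. Finally, the estimate in proposition \ref{cyclic} is in the spirit of \S 3.1 of \cite{BLZ}.

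\section{Reminders on Wach modules}
\label{wach}

Throughout, $h=k-1$. Let $\Gamma = \Gal(\Qp(\mu_{p^\infty})/\Qp)$ and fix a topological generator $\gamma$ of $\Gamma$. Let $R = \OO_E\dcroc{X}$ and let $\calA_E$ be the $\pi_E$-adic completion of $R[1/X]$. Both rings carry commuting $\OO_E$-linear actions of $\phi$ and $\Gamma$, with $\phi(X) = (1+X)^p-1$ and $\gamma(X) = (1+X)^{\chi(\gamma)}-1$. The polynomial $Q = \phi(X)/X$ satisfies $Q(0)=p$ and $Q = X^{p-1} \bmod{p}$. The ideals $XR$ and $QR$ are stable under $\Gamma$.

If $L$ is a free $R$-module of finite rank, we put $L_E = L[1/p]$ and $L_0 = L/XL$, and we write $z(0) \in L_0[1/p]$ for the image of $z \in L_E$. A vector is \emph{primitive} if it lies in $L_0$ but not in $\pi_E L_0$.

Fontaine's functor $W \mapsto \dfont(W)$ is an exact tensor equivalence from representations of $\galp$ on finitely generated $\OO_E$-modules to \'etale $(\phi,\Gamma)$-modules over $\calA_E$ (A.3.4 of \cite{Fon}). It identifies the invariants of $W$ with the vectors of $\dfont(W)$ fixed by $\phi$ and $\Gamma$. Twisting $W$ by $\chi^h$ leaves $\phi$ unchanged and multiplies the action of $\Gamma$ by $\chi^h$.

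The following existence statement is contained in \S II.1, proposition III.4.2 and theorem III.4.4 of \cite{Ber04} (see \S 2.2 of \cite{BLZ} for the formulation with coefficients).

\begin{prop}\label{exist}
Let $T$ be a stable lattice in a crystalline $E$-linear representation $V$ with $\Fil^0 \dcris(V) = \dcris(V)$. There is a free $R$-submodule $\nwach$ of $\dfont(T)$, stable under $\phi$ and $\Gamma$, such that:
\begin{enumerate}
\item $\dfont(T) = \calA_E \otimes_R \nwach$ and $\Gamma$ acts trivially on $\nwach_0$;
\item $\nwach_0[1/p] \simeq \dcris(V)$ as $\phi$-modules, in such a way that $\Fil^j \dcris(V)$ is the set of $z(0)$ with $z \in \nwach_E$ and $\phi(z) \in Q^j \nwach_E$.
\end{enumerate}
\end{prop}

\section{Almost invariant vectors}
\label{invariants}

In this section, $L$ is a free $R$-module of finite rank with a semilinear action of $\Gamma$ that is trivial on $L_0$. For $j \geq 0$, consider the operator
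\[ \Pi_j = \prod_{i=1}^{j} \frac{\gamma - \chi(\gamma)^i}{1-\chi(\gamma)^i}. \]
Its denominator has valuation $\alpha(j)$, because $p^n$ divides $1-\chi(\gamma)^i$ exactly when $p^{n-1}(p-1)$ divides $i$.

\begin{lemm}\label{average}
If $z \in L_E$ and $y = \Pi_h z$, then $y(0)=z(0)$ and $\gamma(y)-y \in X^k L_E$. If moreover $z(0) \in L_0$, then $y \in p^{-\alpha(j)} L + X^{j+1} L_E$ for $0 \leq j \leq h$.
\end{lemm}

\begin{proof}
Since $\gamma$ acts on $X^i L_E / X^{i+1} L_E$ by $\chi(\gamma)^i$, the operator $\Pi_j$ is the identity modulo $X$ and maps $X L_E$ into $X^{j+1} L_E$. Applying it to $\gamma(z)-z$ shows that $\Pi_j z$ is fixed by $\gamma$ modulo $X^{j+1}$. For $j=h$, this gives the first assertion. For $j \leq h$, it shows that the remaining factors of $\Pi_h$ fix $\Pi_j z$ modulo $X^{j+1}$, so that $y = \Pi_j z \bmod{X^{j+1}}$. Finally, $\Pi_j(L+XL_E) \subset p^{-\alpha(j)} L + X^{j+1} L_E$.
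\end{proof}

\begin{prop}\label{almost}
Let $W$ be a representation of $\galp$ on a free $\OO_E$-module of finite rank. Suppose that $\dfont(W) = \calA_E \otimes_R L$, compatibly with $\Gamma$, and that $\phi(L) \subset Q^{-h} L$. If there is $z \in L_E$ such that $z(0)$ is primitive, $\phi(z) \in L_E$ and
\[ (\phi(z)-z)(0) \in \pi_E p^{\alpha(h)} L_0, \]
then $W/\pi_E W$ contains a nonzero vector fixed by $\galp$.
\end{prop}

\begin{proof}
Let $y = \Pi_h z$, so that $\phi(y)-y = \Pi_h(\phi(z)-z)$. Lemma \ref{average}, applied to $z$ and to $(\phi(z)-z)/(\pi_E p^{\alpha(h)})$, shows that $\gamma(y)-y$ and $\phi(y)-y$ lie in $\pi_E L + X^k L_E$.

Let $r$ be the least integer such that $\pi_E^r y$ is congruent modulo $X^k L_E$ to some $x \in L$. We have $r \geq 0$ because $y(0)$ is primitive, and $x \notin \pi_E L + X^k L$ by minimality. As $X^k L_E$ is stable under $\gamma$ and $\phi$, the vectors $\gamma(x)-x$ and $\phi(x)-x$ also lie in $\pi_E L + X^k L_E$. They belong to $\dfont(W)$, and $X^k L_E \cap \dfont(W) = X^k L$, so they lie in $\pi_E L + X^k L$.

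We now reduce modulo $\pi_E$, which we indicate by a bar. For $j \geq k$, we have
\[ \phi(X^j \overline{L}) \subset X^{pj-(p-1)h} \overline{L} \subset X^{j+1} \overline{L}. \]
The coset $\overline{x} + X^k \overline{L}$ in $\dfont(W/\pi_E W)$ is therefore stable under $\gamma$ and $\phi$, and $\phi$ is a contraction of this $X$-adically complete set. Its unique fixed point is fixed by $\gamma$, which commutes with $\phi$, and hence by $\Gamma$. It is nonzero because the coset does not contain $0$.
\end{proof}

\section{Comparing two reductions}
\label{compare}

We now prove theorem A. Choose a stable lattice $T$ in $V_{k,a_p}^*$ and let $\nwach$ be as in proposition \ref{exist}, so that $\nwach_0$ is a $\phi$-stable lattice in $D_{k,a_p}$. We first describe this lattice. The valuation of a vector or of a matrix means the least valuation of its entries.

\begin{prop}\label{cyclic}
In a suitable basis of $\nwach_0$, the matrix of $\phi$ is $\smat{0 & -p^h/b \\ b & a_p}$ with $\vp(b) \leq \min(\vp(a_p), h/(p-1))$.
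\end{prop}

\begin{proof}
Let $P$ be the matrix of $\phi$ in a basis of $\nwach$, and write $P(0) = bA$ with $b \in \OO_E$ and $\vp(A)=0$. Taking traces gives $\vp(b) \leq \vp(a_p)$. We claim that $\vp(b) < h/(p-1)$. Granting this, $\det(A) = p^h/b^2$ lies in $\MM_E$ because $p \geq 3$. The reduction of $A$ modulo $\pi_E$ is then nonzero and singular, hence not scalar. So $\nwach_0$ has a basis of the form $v, Av$, and this basis has the required property.

To prove the claim, we may assume that $\vp(b)>0$. Choose a primitive $m \in \Fil^h D_{k,a_p}$ and a lift $z \in \nwach_E$ with $\phi(z) \in Q^h \nwach_E$. This last condition is preserved if we apply $\Pi_h$ and then truncate the coordinates modulo $X^k$. By lemma \ref{average}, we obtain $y_0=m, y_1, \dots, y_h \in E^2$ and $w \in R[1/p]^2$ with
\[ P \cdot \sum_{j=0}^h y_j (XQ)^j = Q^h w \qquad\text{and}\qquad \vp(y_j) \geq -\alpha(j) \geq -\frac{jp}{(p-1)^2}. \]
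Consider the Gauss valuation $\nu(\sum f_j X^j) = \min_j (\vp(f_j) + j/(p-1)^2)$ on $R[1/p]$. We have $\nu(Q) = 1/(p-1)$ and $\nu(XQ) = p/(p-1)^2$, and $\nu(P)>0$ because $\vp(b)>0$. Thus $\nu(Q^h w)>0$, so that $\vp(w(0)) \geq \nu(w) > -h/(p-1)$. Setting $X=0$ gives $m = p^h P(0)^{-1} w(0)$. The matrix $p^h P(0)^{-1}$ is the adjugate of $P(0)$ and has valuation $\vp(b)$. Hence $0 = \vp(m) > \vp(b) - h/(p-1)$, as claimed.
\end{proof}

\begin{proof}[Proof of theorem A]
Choose $T'$ and $\nwach'$ in the same way for $a'_p$. Since $\det T' = \chi^{-h}$, the representation $W = \Hom_{\OO_E}(T',T)$ is isomorphic to $(T \otimes T')(\chi^h)$. Let
\[ L = X^{-h} (\nwach \otimes_R \nwach')(\chi^h) \subset \dfont(W). \]
Then $\dfont(W) = \calA_E \otimes_R L$ and $\phi(L) \subset Q^{-h} L$, and $\Gamma$ acts trivially on $L_0$ because $\chi(\gamma)X/\gamma(X) = 1 \bmod{X}$. We identify $L_0$ with $\nwach_0 \otimes \nwach'_0$ by dropping the factor $X^{-h}$.

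Let $g$ be the automorphism of $\nwach_0$ whose matrix in the basis of proposition \ref{cyclic} is $\smat{1 & (a'_p-a_p)/b \\ 0 & 1}$. The hypothesis of the theorem gives $g = \Id \bmod{\pi_E p^{\alpha(h)}}$. The endomorphism $f = g \circ \phi$ of $D_{k,a_p}$ has trace $a'_p$ and determinant $p^h$, as does $\phi$ on $D_{k,a'_p}$. Let $e$ and $e'$ span $\Fil^h D_{k,a_p}$ and $\Fil^h D_{k,a'_p}$, and set
\[ u = e \otimes \phi(e') - f(e) \otimes e'. \]
This tensor is nonzero because $e'$ and $\phi(e')$ are independent, and we rescale $e$ to make it primitive in $L_0$. By the Cayley-Hamilton theorem,
\[ (f \otimes \phi)(u) = f(e) \otimes (a'_p \phi(e') - p^h e') - (a'_p f(e) - p^h e) \otimes \phi(e') = p^h u. \]

Each of the two terms of $u$ has a factor in $\Fil^h$. Lifting that factor as in (2) of proposition \ref{exist}, lifting the other one arbitrarily, and multiplying by $X^{-h}$, we get $z \in L_E$ with $z(0)=u$ and $\phi(z) \in L_E$. Since $Q(0)=p$, we have
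\[ \phi(z)(0) = p^{-h} (\phi \otimes \phi)(u) = (g^{-1} \otimes \Id)(u) \in u + \pi_E p^{\alpha(h)} L_0. \]

Proposition \ref{almost} now provides a nonzero equivariant map $T'/\pi_E T' \to T/\pi_E T$. Either it is an isomorphism, or its image is a character that is a Jordan-H\"older factor of both sides. In the second case, the remaining factors agree too, since the determinants are equal. In both cases the semisimplifications coincide, and dualizing gives $\overline{V}_{k,a'_p} = \overline{V}_{k,a_p}$.
\end{proof}

\begin{thebibliography}{BGV26}

\bibitem[BL22]{BL}
J.~Bergdall and B.~Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022); arXiv:1908.09036.

\bibitem[Ber04]{Ber04}
L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[Ber12]{Ber12}
L.~Berger, \emph{Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations}, Bull. Lond. Math. Soc. \textbf{44} (2012), 451--459; arXiv:0907.0221.

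\bibitem[BB04]{BB}
L.~Berger and C.~Breuil, \emph{Towards a $p$-adic Langlands programme}, lecture notes, 2004; arXiv:math/0408404.

\bibitem[BLZ04]{BLZ}
L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377.

\bibitem[BGV26]{BGV}
S.~Bhattacharya, E.~Ghate and R.~Vangala, \emph{Reductions of crystalline representations of fractional slope $<p-1$}, preprint, 2026; arXiv:2607.00930.

\bibitem[BG09]{BG}
K.~Buzzard and T.~Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009), 2303--2317.

\bibitem[CF00]{CF}
P.~Colmez and J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem[Fon90]{Fon}
J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I}, in The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

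\bibitem[Roz16]{Roz}
S.~Rozensztajn, \emph{An algorithm for computing the reduction of $2$-dimensional crystalline representations of $\galp$}, arXiv:1603.00763.

\bibitem[Tor22]{Tor}
E.~Torti, \emph{Local constancy for reductions of two-dimensional crystalline representations}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 345--370.

\end{thebibliography}

\end{document}
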